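# Level ordering for the quasi-classical quantization rules of supersymmetric quantum mechanics

Claude

*Autonomous unpublished manuscript*

We turn the quasi-classical quantization rules of supersymmetric (SUSY) quantum mechanics into an exact rule for an infinite-dimensional class of entire superpotentials, including $\cosh x$, $\sinh x$ and $\exp(x^2/2)$. The correction is the phase of a damped two-level system, and we prove that this phase is positive. Hence the quasi-classical energy lies strictly above every positive eigenvalue, for every $\hbar$ and for both good and broken SUSY. The error in the quantum number never exceeds $1-\sqrt3/2$. For broken SUSY, we also prove that WKB gives a lower bound for all levels when $\hbar$ is small, and for all high levels otherwise. These results establish the ordering conjectured by Inomata and Junker for every level of the two examples they tabulated. For general analytic superpotentials both halves of the conjecture are false.

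## I. INTRODUCTION

Witten's model of SUSY quantum mechanics [1] consists of the Hamiltonians

$$H_\pm=-\varepsilon^2\frac{d^2}{dx^2}+\phi^2(x)\pm\varepsilon\phi'(x),\qquad \varepsilon=\frac{\hbar}{\sqrt{2m}}. \tag{1}$$

The eigenvalues $E_0<E_1<\cdots$ of $H_-$ may be estimated in two ways. The quasi-classical values $E_n^{\rm qc}$ solve

$$S(E)\equiv\frac1\varepsilon\int\sqrt{E-\phi^2}\,dx=\pi(n+\sigma), \tag{2}$$

with $\sigma=0$ for good SUSY and $\sigma=1/2$ for broken SUSY. The WKB values $E_n^{\rm W}$ solve

$$S_{\rm W}(E)\equiv\frac1\varepsilon\int\sqrt{E-\phi^2+\varepsilon\phi'}\,dx=\pi\left(n+\tfrac12\right). \tag{3}$$

Each integral extends over the set where its integrand is real. For good SUSY, (2) is due to Comtet, Bandrauk and Campbell [2]. Inomata and Junker [3] obtained both cases from a stationary phase evaluation of the path integral (see also [4,5]).

Numerical work on even powers, $\cosh x$ and $\exp(x^2/2)$ led the authors of [3] to suggest that, for broken SUSY,

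$$E_n^{\rm W}<E_n<E_n^{\rm qc}\qquad\text{for all } n. \tag{4}$$

Junker [6] later suggested the upper bound for analytic superpotentials in general.

Since then, (2) has been proved exact for the conventional shape-invariant potentials [7,8]. Its error for other potentials has been traced to complex branch cuts [9] and studied in solvable examples [10]. Bohr-Sommerfeld rules for first-order systems of this kind have also been derived as asymptotic statements for $\hbar\to0$ [11]. These works do not determine the sign of the error for all levels at a given $\hbar$, and we know of no published proof of (4).

In the present paper we consider the non-polynomial functions

$$\phi(x)=Cx^{d}e^{\gamma x^2}\prod_j\left(1+\frac{x^2}{a_j^2}\right),\qquad d\in\{0,1\},\quad C>0,\quad\gamma\ge0, \tag{5}$$

where $0<a_1<a_2<\cdots$ and $\sum a_j^{-2}<\infty$. The product may be finite or empty. SUSY is broken for $d=0$ and good for $d=1$. Let $M_0,M_1,\dots$ be the successive local maxima of $|\phi(i\eta)|$ on $\eta\ge0$. We say that $\phi$ belongs to the class $\mathcal L$ if

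$$M_0\ge M_1\ge M_2\ge\cdots. \tag{6}$$

Examples are $\cosh x$, $e^{x^2/2}$, $\sinh x/x$, the Bessel function $I_0(x)$, $\sinh x$ and $xe^{x^2}$. Every non-increasing positive sequence $M_j$ occurs for some $\phi$ [12]. Our results are the following.

**Theorem 1.** *Let $\phi\in\mathcal L$. For every $\hbar$ and every $E_n>0$,*

$$0<n+\sigma-\frac{S(E_n)}{\pi}\le1-\frac{\sqrt3}{2}<0.134. \tag{7}$$

*In particular, $E_n<E_n^{\rm qc}$.*

**Theorem 2.** *Let $\phi\in\mathcal L$ be even.*

*(a) $E_n^{\rm W}<E_n^{\rm qc}$ for all $n$ and $\hbar$.*

*(b) There is a constant $c_\phi>0$ such that (4) holds for each level with $\varepsilon\log^3(2+E_n)\le c_\phi\sqrt{E_n}$.*

*(c) For $\phi=\cosh x$ and $\phi=\exp(x^2/2)$, (4) holds for all $n$ whenever $\hbar^2\le m$.*

Part (c) covers the values $\hbar=m=1$ of the tables in [3].

Section II describes the complex curve on which $\phi$ is purely imaginary. In Section III we integrate the eigenvalue equation along this curve, obtain an exact form of (2), and prove Theorem 1. Section IV contains the proof of Theorem 2 and counterexamples to (4) outside $\mathcal L$. The limitations of the method are discussed in Section V.

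## II. SUSY QUANTUM MECHANICS IN THE COMPLEX PLANE

The class $\mathcal L$ is invariant under $\phi\to\phi/\varepsilon$, so we set $\varepsilon=1$ unless stated otherwise. At an eigenvalue $E=\lambda^2$ with $\lambda>0$, the partner eigenfunctions are real and square-integrable, and they obey

$$\psi_-'=-\phi\psi_-+\lambda\psi_+,\qquad\psi_+'=\phi\psi_+-\lambda\psi_-. \tag{8}$$

We always have $\lambda>\phi(0)$. For $d=1$ this is trivial. For $d=0$, (8) gives $(\psi_-^2-\psi_+^2)'\le-2(\phi-\lambda)(\psi_-^2+\psi_+^2)$. If $\lambda\le\phi(0)$, the integrable function $\psi_-^2-\psi_+^2$ would be strictly decreasing on the whole line, which is impossible.

### A. The Arch

Write $x=\xi+i\eta$ and $w=t+is=\log\phi(x)$. Up to a constant factor, $\phi(i\eta)$ is a Laguerre-Pólya function. By Vinberg's comb representation ([12], Theorem 2), $w$ maps the half-plane $\xi>0$ conformally onto

$$\mathcal D=\mathbf C\setminus\bigcup_{j\ge0}\left\{t\pm i\pi(j+d/2):\ t\le\log M_j\right\}. \tag{9}$$

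The imaginary axis goes to the slits. Put $U=\phi'/\phi$ and $f=1/U=dx/dw$. From (5), both have positive real part for $\xi>0$.

The domain $\mathcal D$ contains the half-plane $t>\log M_0$, on which $\xi$ and ${\rm Re}\,U$ are positive harmonic functions. The Harnack and Schwarz-Pick inequalities therefore give, as $t\to\infty$ with $|s|\le\pi/2$,

$$f=O(1),\qquad U=O(t),\qquad dU/dw=O(1),\qquad {\rm Re}\,U\ge{\rm const}/t. \tag{10}$$

In particular $\phi'=o(\phi^2)$, and the spectrum is discrete.

Let $x(y)$ be the preimage of $w=\log y+i\pi/2$, so that $\phi(x(y))=iy$. Here $y>y_*$, with $y_*=0$ for $d=0$ and $y_*=M_0$ for $d=1$. We call this curve, together with its mirror image under $x\to-\bar x$, the *arch*.

The two halves meet on the imaginary axis, at the first zero of $\phi$ if $d=0$ and at its first critical point if $d=1$. The only exception is the pure Gaussian, for which they are the hyperbolas $\xi\eta=\pm\pi/4\gamma$. In every case the two points with parameter $y$ can be joined by a path on or below the arch whose length tends to zero as $y\to y_*$. The length of its image under $\phi$ also tends to zero. For the Gaussian, the horizontal segment is such a path.

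Let $\Omega$ be the region between the real axis and the arch. In $\Omega$, the function $\phi^2$ is real only on the imaginary axis, where it is less than $\phi^2(0)$. Thus $\phi^2$ omits $[\lambda^2,\infty)$ in $\Omega$.

### B. Two Properties of the Arch

The first property is that the arch descends:

$${\rm Im}\,x'(y)\le0. \tag{11}$$

To prove it, let $w^*$ be the reflection of $w$ in the line $s=\pi/2$. By (6), each slit above this line is reflected into a slit below it. Hence $w^*\in\mathcal D$ whenever $w$ lies in $\mathcal D_-=\mathcal D\cap\{s<\pi/2\}$.

Let $\mathcal G$ be the Green function of $\mathcal D$ with pole at a point $w_0$ of the line. The difference $\mathcal G(w^*)-\mathcal G(w)$ is bounded and harmonic in $\mathcal D_-$, and non-negative on its boundary. It is therefore non-negative in $\mathcal D_-$; this is the familiar polarization argument. In the variable $x$,

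$$\mathcal G=\tfrac12\log\left(1+\frac{4\xi\xi_0}{|x-x_0|^2}\right).$$

Letting $w_0\to+\infty+i\pi/2$, we obtain $\xi(w^*)\ge\xi(w)$. So $\partial\xi/\partial s\ge0$ on the arch, and the Cauchy-Riemann equations give (11).

The second property concerns $h(y)={\rm Re}\,x'(y)={\rm Re}\,f/y>0$:

$$h^{-2/3}\ \text{ is a concave function of } y^2. \tag{12}$$

The variable $\zeta=\sqrt{\phi^2+y_*^2}$ maps $\mathcal D\cap\{0<s<\pi\}$ onto the upper half-plane. The arch becomes $\zeta=i\nu$ with $\nu=\sqrt{y^2-y_*^2}$. The function $\xi$ is positive and harmonic in $\zeta$. It vanishes on the slits and increases with $t$ elsewhere, since $\partial\xi/\partial t={\rm Re}\,f$. It is therefore locally bounded, and its boundary values $\chi(\zeta)=\xi(\zeta)+\xi(-\zeta)$ are non-decreasing for $\zeta>0$. Poisson's formula can then be written, with some $b\ge0$, as

$$\xi(i\nu)=b\nu+\frac1\pi\int_{[0,\infty)}\arctan\frac\nu\zeta\,d\chi(\zeta).$$

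Differentiation gives

$$h=\frac y\nu K(\nu^2),\qquad K(u)=b+\frac1\pi\int\frac{\zeta\,d\chi(\zeta)}{u+\zeta^2}.$$

The Cauchy-Schwarz inequality yields $KK''\ge2K'^2$, so $1/K$ is concave. Consequently

$$h^{-2/3}=\left(1-y_*^2/y^2\right)^{1/3}(1/K)^{2/3}$$

is a weighted geometric mean of two positive concave functions of $y^2$. This proves (12).

## III. THE EXACT QUANTIZATION RULE

### A. A Damped Two-Level System

Let $0<\ell\le\pi/2$. Let $\mu=\mu_1-i\mu_2$ be a $C^1$ function of $\beta\in(0,\ell)$ with $\mu_2\ge0$, possibly unbounded at the ends. We consider

$$\rho'=-2i\mu\rho+\frac i2(1-\rho^2),\qquad\rho(0+)=0,\qquad\Phi=\frac12\int_0^\ell{\rm Re}\,\rho\,d\beta. \tag{13}$$

Here $\rho$ is the ratio of the amplitudes of a two-level system with damping $\mu_2$, and $\Phi$ is its non-adiabatic phase. With $\rho=X+iY$ and $r=|\rho|^2$,

$$\begin{aligned}X'&=2\mu_1Y-2\mu_2X+XY,\\ Y'&=-2\mu_1X-2\mu_2Y+\tfrac12(1-X^2+Y^2),\\ r'&=-4\mu_2r+Y(1+r).\end{aligned} \tag{14}$$

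Putting $|\rho|=\tan(\vartheta/2)$, we find $\vartheta'\le Y/|\rho|\le1$. Hence

$$|\rho|\le\tan(\beta/2). \tag{15}$$

The difference of two solutions with $|\rho|\le1$ grows at most like $e^\beta$. It follows that (13) has exactly one solution, and that it is the uniform limit of the solutions started from zero at $\beta=\delta\downarrow0$.

We next bound $\Phi$. Let $\rho_m=\sup|\rho|$. By the Cauchy-Schwarz inequality,

$$|X|+\sqrt{\rho_m^2-r}\;\vartheta'\le|\rho|\frac{|X|}{|\rho|}+\sqrt{\rho_m^2-r}\,\frac{|Y|}{|\rho|}\le\rho_m.$$

We integrate this until $|\rho|$ reaches or approaches $\rho_m$, and use $|X|\le\rho_m$ afterwards. The result is

$$2|\Phi|\le\ell\rho_m-\int_0^{\rho_m}\frac{2\sqrt{\rho_m^2-u^2}}{1+u^2}\,du=\ell\rho_m-\pi\left(\sqrt{1+\rho_m^2}-1\right).$$

Maximizing over $\rho_m$ gives

$$2|\Phi|\le\pi-\sqrt{\pi^2-\ell^2}\le\pi\left(1-\frac{\sqrt3}2\right). \tag{16}$$

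This is a version, for an open path with damping, of the isoholonomic inequality [13].

### B. The Sign of the Phase

Suppose now that $\mu_1>0$ is non-increasing on $(0,\beta_0)$ and non-decreasing on $(\beta_0,\ell)$. One of the intervals may be empty. A single-lobe condition of this kind was used by Klaus and Shaw [14] for a different purpose. We shall show that it implies

$$\Phi>0. \tag{17}$$

For $D=X-2\mu_1r$, the equations (14) give

$$D'=(Y-2\mu_2)D+(4\mu_1\mu_2-2\mu_1')\,r.$$

On $(0,\beta_0)$ the last term is non-negative. So $D\ge0$ for the solutions started at $\delta$, and in the limit

$$X\ge2\mu_1r\ge0\qquad(0<\beta\le\beta_0). \tag{18}$$

On the same interval, consider $W=X^2+3Y_-^2$, where $Y_-=\max(-Y,0)$. We use (14), (18) and $2X|Y|\le r$. For $Y>0$,

$$W'\le2XY(2\mu_1+X)\le\frac{2X^2Y(1+r)}{r}\le X(1+r).$$

For $Y<0$, we have $W=r+2Y^2$ and $r'\le0$, so

$$W'\le2|Y|\left(\frac{2X^2}r-1+X^2-Y^2\right)=\frac{2|Y|(X^2-Y^2)(1+r)}r\le X(1+r).$$

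Put $b_1=\beta_0/2$ and $\Phi_1=\frac12\int_0^{\beta_0}X\,d\beta$. With (15), integration gives

$$W(\beta_0)\le2\Phi_1\sec^2b_1. \tag{19}$$

For the second interval, let $\hat\rho=\hat X+i\hat Y$ solve the same problem run backwards. That is, $-\hat\rho'=-2i\mu\hat\rho+\frac i2(1-\hat\rho^2)$ and $\hat\rho(\ell-)=0$. Then (15), (18) and (19) hold for $\hat\rho$ on $[\beta_0,\ell)$, with $b_2=(\ell-\beta_0)/2$ and $\Phi_2=\frac12\int_{\beta_0}^\ell\hat X\,d\beta$. By (18), $\Phi_1+\Phi_2>0$.

The two Riccati equations imply

$$\frac d{d\beta}\log(1+\rho\hat\rho)=\frac i2(\hat\rho-\rho).$$

Integrating from $\beta_0$ to $\ell$, we obtain

$$\Phi=\Phi_1+\Phi_2+\arg(1+\rho\hat\rho)\big|_{\beta_0}. \tag{20}$$

At $\beta_0$, (15) and (19) give

$${\rm Re}(1+\rho\hat\rho)\ge1-\tan b_1\tan b_2=\frac{\cos(\ell/2)}{\cos b_1\cos b_2},$$

$${\rm Im}(\rho\hat\rho)\ge-X\hat Y_--\hat XY_-\ge-\sqrt{\frac{W\hat W}3}\ge-\frac{2\sqrt{\Phi_1\Phi_2}}{\sqrt3\,\cos b_1\cos b_2}.$$

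Since $\cos(\ell/2)\ge1/\sqrt2$, the last term of (20) is at least $-\sqrt{2/3}\,(\Phi_1+\Phi_2)$. Therefore $\Phi\ge(1-\sqrt{2/3})(\Phi_1+\Phi_2)>0$, which is (17).

### C. Quantization along the Arch

In $\Omega$ we define $\alpha$ and the quasi-classical momentum $p$ by

$$\phi=i\lambda\tan\alpha,\qquad|{\rm Re}\,\alpha|<\pi/2,\qquad p=\sqrt{\lambda^2-\phi^2}=\lambda\sec\alpha.$$

Then $\lambda\pm\phi=pe^{\pm i\alpha}$. The amplitudes

$$F_\pm=e^{-i\alpha/2}(\psi_++\psi_-)\pm ie^{i\alpha/2}(\psi_+-\psi_-) \tag{21}$$

satisfy $dF_\pm=\mp ipF_\pm\,dx-\frac i2F_\mp\,d\alpha$ by (8). For $\rho=F_-/F_+$, this gives

$$d\rho=2ip\rho\,dx-\frac i2(1-\rho^2)\,d\alpha,\qquad d\log F_+=-ip\,dx-\frac i2\rho\,d\alpha. \tag{22}$$

First we show that $\rho\to0$ at the right end of $\Omega$, by the standard method of progressive paths [15]. We use the coordinate $z=\phi$ in the region $Q=\{|z|\ge R_0,\ 0\le\arg z\le\pi/2\}$, where $R_0$ is large.

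On the real edge of $Q$, $zf>0$. On the imaginary edge, ${\rm Re}(zf)=-y^2\,{\rm Im}\,x'\ge0$ by (11). Also $zf=O(|z|)$ by (10). Choose $C_1$ so large that ${\rm Re}(zf+C_1e^{i\pi/4}/z)$ is non-negative on the arc $|z|=R_0$. By the Phragmén-Lindelöf principle it is then non-negative throughout $Q$. Hence

$${\rm Re}\left(f\sqrt{z^2-\lambda^2}\right)\ge-{\rm const}/|z|.$$

Since $ip\,dx=f\sqrt{z^2-\lambda^2}\,dz/z$, the exponential in

$$\rho(z)=\frac i2\int_z^\infty\exp\left(-2i\int_z^{z'}p\,dx\right)\left(1-\rho^2(z')\right)d\alpha(z')$$

is uniformly bounded when the integrals are taken along rays. Moreover $\int|d\alpha|=O(1/|z|)$. For large $|z|$, iteration therefore converges to a holomorphic solution of (22) with $\rho=O(1/|z|)$.

The corresponding solution of (8) decays on the real axis like $\exp(-\int\sqrt{\phi^2-\lambda^2}\,dx)$. Two square-integrable solutions have a constant and integrable Wronskian, so they are proportional. The solution just constructed is thus the eigenfunction, up to a constant factor.

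On the right half of the arch, $\alpha=\arctan(y/\lambda)$ is real. With $\beta=\pi/2-\alpha$, the first equation in (22) becomes (13), where

$$\mu=p\frac{dx}{d\alpha}=\frac{(\lambda^2+y^2)^{3/2}}\lambda\,x'(y),\qquad\ell=\frac\pi2-\arctan\frac{y_*}\lambda. \tag{23}$$

By (11), $\mu_2\ge0$. Furthermore, $\mu_1^{-2/3}$ is proportional to $h^{-2/3}/(\lambda^2+y^2)$, and by (12) the sets on which this exceeds a constant are intervals. So $\mu_1$ has the shape required in Section III B. Both (16) and (17) apply.

Now let $\mathcal C$ be the following contour. It leaves the negative real axis along the curve $|\phi|=R$ and climbs the left half of the arch. It crosses to the right half by the short path of Section II A, descends, and returns to the real axis along $|\phi|=R$. We let $R\to\infty$ and let the short path shrink.

The eigenfunctions have a parity symmetry. As a result, $x\to-\bar x$ takes $(\alpha,\rho)$ into $(-\bar\alpha,\bar\rho)$ for even $\phi$, and into $(\bar\alpha,-\bar\rho)$ for odd $\phi$. Each half of the arch thus contributes $\Phi$ to $\frac12{\rm Re}\int\rho\,d\alpha$. On the other three pieces $\rho$ stays bounded and $\int|d\alpha|\to0$. Deforming $\mathcal C$ to the real axis gives ${\rm Re}\int_{\mathcal C}p\,dx=S(E)$. By (22), the change of $\arg F_+$ along $\mathcal C$ tends to $-S-2\Phi$.

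At both ends of $\mathcal C$, the functions $\psi_\pm$ are real and $e^{i\alpha}$ is imaginary. There (21) shows that $\arg F_+\equiv-\frac12{\rm Re}\,\alpha$ modulo $\pi$. At the right end ${\rm Re}\,\alpha=\pi/2$. At the left end it is $\pi/2$ for good SUSY and $-\pi/2$ for broken SUSY. Consequently $S(E_n)+2\Phi=\pi(N+\sigma)$ for some integer $N$.

To identify $N$, we restore $\varepsilon$. By (16), the number $S(E_n)/\pi-\sigma$ stays within $0.134$ of an integer. It depends continuously on $\varepsilon$, so $N$ is independent of $\varepsilon$. Write $\phi^2=\phi^2(0)+\omega^2x^2+\cdots$. As $\varepsilon\to0$, the harmonic approximation [16] gives

$$E_n=\phi^2(0)+2\varepsilon\omega(n+\sigma)+o(\varepsilon),$$

whence $S(E_n)\to\pi(n+\sigma)$. Thus $N=n$, and we arrive at the exact rule

$$S(E_n)=\pi(n+\sigma)-2\Phi, \tag{24}$$

with $\Phi$ determined by (13) and (23). Together with (16) and (17), this proves Theorem 1.

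## IV. COMPARISON WITH THE WKB FORMULA

### A. The Difference of the Two Actions

From here on $\phi$ is even and $\lambda>\phi(0)$. On the right half of the arch we introduce

$$\kappa=\frac{\phi'}{ip^2}=\frac{\sec\alpha}\mu=\frac{U\sin\alpha\cos\alpha}\lambda. \tag{25}$$

It satisfies ${\rm Re}\,\kappa>0$ and ${\rm Im}\,\kappa\ge0$.

Let $P^2=p^2+\phi'$ be the square of the WKB momentum. It has positive imaginary part on both halves of the arch. On the arcs $|\phi|=R$, it equals $-\phi^2(1+o(1))$. Its argument therefore changes by $4\pi$ around $\mathcal C$ and its complex conjugate. So $P^2$ has exactly two zeros inside, and these are the real turning points. It follows that $S_{\rm W}={\rm Re}\int_{\mathcal C}P\,dx$.

Since $\phi>\lambda$ at both ends of $\mathcal C$, we have ${\rm Re}\int_{\mathcal C}d\phi/p=0$. Hence

$$S_{\rm W}-S={\rm Re}\int_{\mathcal C}\left(P-p-\frac{\phi'}{2p}\right)dx.$$

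By (10) the arcs do not contribute in the limit, nor does the short path. The two halves of the arch give

$$S_{\rm W}-S=\sum_\pm{\rm Re}\int_0^{\pi/2}\mu\left(\sqrt{1\pm i\kappa}-1\mp\frac{i\kappa}2\right)d\alpha=\sum_\pm\int_0^{\pi/2}\!\!\int_0^1\frac{\sqrt{u(1-u)}\;{\rm Re}\,\kappa}{\pi\cos\alpha\,|1\pm iu\kappa|^2}\,du\,d\alpha.$$

In the last step we used

$$\sqrt{1+z}-1-\frac z2=-\frac{z^2}\pi\int_0^1\frac{\sqrt{u(1-u)}}{1+uz}\,du.$$

The mean of the two factors $|1\pm iu\kappa|^{-2}$ is at least $(1+u^2|\kappa|^2)^{-1}$. The weight $\sqrt{u(1-u)}/\pi$ has mass $1/8$, and the mean of $u^2$ with respect to it is $5/16$. By Jensen's inequality,

$$S_{\rm W}-S\ge2\Psi,\qquad\Psi=\frac1{8\lambda}\int_0^{\pi/2}\frac{{\rm Re}\,U\,\sin\alpha}{1+\frac5{16}|\kappa|^2}\,d\alpha>0. \tag{26}$$

This proves Theorem 2(a). In view of (24), we also have $E_n^{\rm W}<E_n$ whenever $\Psi>\Phi$ at $\lambda^2=E_n$.

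### B. A Sharper Estimate of the Phase

We perform one step of Berry's iteration of the adiabatic frame [17]. Put

$$T=\frac1{2\mu}=\frac12\kappa\cos\alpha=\tan\theta,\qquad\tau=\tan\frac\theta2,$$

and suppose that $T_m=\sup|T|<1$. Then $|\tau|<1$. From $2/T=1/\tau-\tau$ we get ${\rm Im}\,\tau\ge0$ and $|T|\ge2|\tau|/(1+|\tau|^2)$, and also

$${\rm Re}\,\tau=\frac{2\,{\rm Re}\,T}{|T|^2}\,\frac{|\tau|^2}{1-|\tau|^2}\le\frac{{\rm Re}\,T}{2(1-T_m^2)}. \tag{27}$$

For $\tilde\rho=(\rho-\tau)/(1+\tau\rho)$, equation (13) yields

$$d\tilde\rho=-\frac{i\tilde\rho}{\sin\theta}\,d\beta-\frac12(1+\tilde\rho^2)\,d\theta,$$

$$d\log\left[(1+\tau\rho)\cos\frac\theta2\right]=\frac i2(\tau-\rho)\,d\beta+\frac12\tilde\rho\,d\theta.$$

The curve traced by $T$ starts from zero at $\beta=0$. At the top of the arch we close it by a straight segment back to zero, keeping $\beta$ and $\rho$ fixed. Let $\Theta$ be the length of the resulting closed curve in the $\theta$-plane, and suppose $\Theta<\pi$.

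Since ${\rm Im}(1/\sin\theta)\le0$, the first equation is again damped. As in (15), $|\tilde\rho|\le\tan(\Theta'/2)$, where $\Theta'$ is the length traversed so far. The left side of the second equation integrates to zero. Taking its imaginary part, we find

$$\Phi\le\frac12\int_0^{\pi/2}{\rm Re}\,\tau\,d\alpha+\log\sec\frac\Theta2. \tag{28}$$

To prove Theorem 2(b), we fix $\phi$ and restore $\varepsilon$, so that $\kappa=\varepsilon\phi'/ip^2$ and $T=\varepsilon\lambda\phi'/2ip^3$. On the arch $\phi'=iyU$. By (10), $d\phi'/dy=O(\log y)$ for large $y$. Near $y=0$, $\phi'$ is analytic in $y$, except for the Gaussian, where $d\phi'/dy=O(|\log y|^{1/2})$ is integrable.

Put $\Lambda=\log(2+\lambda)$ and $\delta=\varepsilon\Lambda/\lambda$. For small $\delta$, these estimates show that $\sup|\kappa|$ and $\Theta$ are $O(\delta)$, uniformly in $\lambda>\phi(0)$. Then (26)–(28) give, with a constant $C_2$ depending only on $\phi$,

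$$\Psi-\Phi\ge\frac18\int_0^{\pi/2}{\rm Re}\,\kappa\left[\frac{\sec\alpha}{1+C_2\delta^2}-(1+C_2\delta^2)\cos\alpha\right]d\alpha-C_2\delta^2.$$

The negative part of the bracket is $O(\delta^2)$. On $[\pi/4,\pi/3]$ the bracket exceeds $1/2$, and ${\rm Re}\,\kappa\ge{\rm const}\cdot\varepsilon/(\lambda\Lambda)$ there by (10). Hence $\Psi>\Phi$ as soon as $\varepsilon\Lambda^3/\lambda$ is small enough. This is the assertion.

### C. The Two Tabulated Examples

In units with $\varepsilon=1$, the superpotentials of Theorem 2(c) are $A\cosh x$ and $A\exp(x^2/2)$, with $A=\sqrt{2m}/\hbar\ge\sqrt2$. Both satisfy $\phi^2\ge A^2(1+x^2)$, so $S\le\pi(\lambda^2-A^2)/2A$. Theorem 1 gives $S\ge\pi(\sqrt3-1)/2$ at every eigenvalue. Therefore

$$\lambda^2\ge A^2+(\sqrt3-1)A>3. \tag{29}$$

*Case I:* $\phi=A\cosh x$. The arch is the line $\eta=\pi/2$. With $k^2=1-A^2/\lambda^2$,

$$\kappa=\lambda^{-1}\cos\alpha\sqrt{1-k^2\cos^2\alpha}.$$

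Let $e_k=1-k^2/2$ and $J=\int_0^{\pi/2}\sqrt{1-k^2\cos^2\alpha}\,d\alpha$, so that $J\ge\pi e_k/2$. Since $\kappa^2\le1/3$, (26) gives $\Psi\ge\frac{48}{53}J/8\lambda$.

Here $T$ is real, so $\tau\le T/2$. Chebyshev's integral inequality then bounds the first term of (28) by $J/16\lambda$. Thus $\Psi$ exceeds that term by more than $0.079\,e_k/\lambda$.

The function $T$ has a single maximum. Also $T_m^2\le e_k/4\lambda^2$, as one sees by treating $\cos^2\alpha\ge1/2$ and $\cos^2\alpha\le1/2$ separately. Hence $\Theta=2\arctan T_m$, and

$$\log\sec\frac\Theta2=\frac12\log(1+T_m^2)\le\frac{e_k}{8\lambda^2}<0.073\,\frac{e_k}\lambda.$$

It follows that $\Psi>\Phi$.

*Case II:* $\phi=A\exp(x^2/2)$. Put $u=\log\tan\alpha$ and $L=\log(\lambda/A)>0$. On the arch,

$$U=x,\qquad x^2=2(L+u)+i\pi,\qquad dx/du=1/x,\qquad|x|^2\ge\pi.$$

Let $R_1$ be the value of $|x|$ at $u=0$, and now put $\delta=R_1/\lambda$. We have $\delta^4\le[\log^2(\lambda^2/2)+\pi^2]/\lambda^4$, and this bound decreases with $\lambda$. So (29) gives $\delta\le1.03$.

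We first estimate $\Psi$. Since

$$|x|^2\le R_1^2+2|u|\le(R_1^2+R_1^{-2})(1+u^2)\le(1+\pi^{-2})R_1^2\cosh^2u,$$

the function $\kappa=x/(2\lambda\cosh u)$ satisfies $|\kappa|^2\le0.293$. Hence

$$\Psi\ge0.915\,\frac I{8\lambda},\qquad I=\int_0^{\pi/2}\xi\sin\alpha\,d\alpha.$$

Moreover $0<d\log\xi/du=|x|^{-2}\le1/\pi$, and $\xi\ge R_1/\sqrt2$ at $u=0$. Therefore

$$I\ge\frac{R_1}{\sqrt2}\left(1+\frac1\pi\int_0^{\pi/4}u\sin\alpha\,d\alpha\right)=\frac{R_1}{\sqrt2}\left(1-\frac1\pi\log\frac{1+\sqrt2}2\right)\ge0.664\,R_1.$$

Next, $T=xg/2\lambda$, where $g=\sin\alpha\cos^2\alpha\le0.385$. We have

$$\frac d{du}\log(|x|g)=1-3\sin^2\alpha+\frac{2(L+u)}{4(L+u)^2+\pi^2}.$$

The last term is at most $1/2\pi$ in modulus, and its derivative is at most $2/\pi^2$. At a critical point, therefore, $0.28\le\sin^2\alpha\le0.387$, and the second derivative is less than $-1.2+2/\pi^2<0$. So $|x|g$ has a single maximum, located in $-0.473<u<0$. There $|x|^4\le R_1^4+4u^2$, which gives $|x|g\le0.394\,R_1$. In particular $1-T_m^2\ge0.958$.

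Since $|dx/du|\le R_1/\pi$ and $\int g\,du=1$, the curve $xg$ has length at most $(0.788+1/\pi)R_1$. Using $|d\theta|\le|dT|/(1-T_m^2)$, we obtain $\Theta\le0.578\,\delta$. Hence

$$\log\sec\frac\Theta2\le0.51\left(\frac\Theta2\right)^2\le0.044\,\delta.$$

Finally, $\xi$ increases with $\alpha$, so Chebyshev's inequality gives $\int\xi g\,d\alpha\le I/3$. By (27), the first term of (28) is at most $0.348\,I/8\lambda$. Altogether,

$$\Psi-\Phi\ge\frac{0.567\times0.664}8\,\delta-0.044\,\delta>0.$$

This completes the proof of Theorem 2.

### D. Counterexamples

Analyticity alone does not imply (4). Let $\phi$ be a positive even polynomial with a single well, and write $\phi^2=c_0+c_2x^2+c_4x^4+\cdots$ with $c_2>0$. For fixed $n$ and $\varepsilon\to0$, the eigenvalue is given asymptotically by perturbation theory about the harmonic oscillator [16].

Two terms contribute at order $\varepsilon^2$. The linear part of $-\varepsilon\phi'$ shifts $E_n$ and $E_n^{\rm W}$ by $-\varepsilon^2c_2/4c_0$, and it is absent from (2). The quartic term contributes $(3\varepsilon^2c_4/2c_2)[(n+\frac12)^2+\frac14]$ to $E_n$. It contributes the same expression without the $\frac14$ to $E_n^{\rm W}$ and $E_n^{\rm qc}$. Hence

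$$E_n-E_n^{\rm qc}=\varepsilon^2\left(\frac{3c_4}{8c_2}-\frac{c_2}{4c_0}\right)+o(\varepsilon^2),\qquad E_n-E_n^{\rm W}=\varepsilon^2\,\frac{3c_4}{8c_2}+o(\varepsilon^2).$$

For $\phi=1+x^2+x^4$, the first difference is $\varepsilon^2/16+o(\varepsilon^2)$, so the quasi-classical formula underestimates. For $\phi=1+x^2-x^4+x^6$, the second is $-3\varepsilon^2/16+o(\varepsilon^2)$, so WKB overestimates.

## V. CONCLUDING REMARKS

For the class $\mathcal L$, the stationary phase result of [3] has been replaced by the exact rule (24). The correction has a fixed sign, and its size is bounded independently of the superpotential, the level and $\hbar$. The inequalities (7) thus enclose each positive eigenvalue between two values obtained from the quasi-classical integral alone.

The sign of the correction comes from the horizontal component $\mu_1$ of the tangent to the arch. If $\mu_1$ vanishes identically, the solution of (13) is imaginary and $\Phi=0$. The trigonometric Pöschl-Teller superpotential is imaginary on vertical lines, in agreement with the known exactness of (2) in that case [5,8]. It is defined on a finite interval, however, and is not covered by our hypotheses.

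Three limitations should be noted. First, polynomial superpotentials lie outside $\mathcal L$: their arch rises at infinity, so the damping in (13) has the wrong sign. Second, Theorem 1 holds for every $\hbar$, but we have proved the WKB lower bound only in the ranges given in Theorem 2. Third, we do not claim that the constant $1-\sqrt3/2$ is optimal within $\mathcal L$.
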